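\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Level Doublets in a Rotating Square Billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work on a square billiard turning about a corner with frequency $\omega$ has suggested Poisson level statistics when $\lambda=2E/\omega^2$ is large, and Wigner statistics when it is small. We prove that the high-energy statistics are of neither kind in the whole range $\omega\le E^{1/3-c}$, for any $c>0$. Almost all levels then form doublets whose splitting is a negative power of $E$, so at least half of the spacings tend to zero. For fixed $\omega$ the spacing distribution tends to the Dirac mass at zero. We also obtain a restriction on individual wavefunctions. The proof constructs a classical partial barrier and bounds the quantum flux through it in trace norm. The results hold equally for the square in a uniform magnetic field.
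\end{abstract}

\section{Introduction}

In the frame of a uniformly turning square box, a particle feels a Coriolis force and a centrifugal force. The first acts like a magnetic field, so the model is related both to cranked nuclei and to mesoscopic billiards. Its classical motion depends on the energy $E$ and the frequency $\omega$ only through $\lambda=2E/\omega^2$, and approaches the integrable motion as $\lambda\to\infty$.

Jha and Jain \cite{JJ} studied this billiard numerically. They reported a change from Poisson to Wigner-like spacings as $\lambda$ decreases, and inferred that at fixed $\omega$ a long enough sequence of levels is always Poissonian. For the magnetic square, Narevich, Prange and Zaitsev \cite{NPZ} unfolded the billiard into a checkerboard field. They found quasiclassical states near resonances, under a condition that here reads $\omega\ll E^{1/4}$, and noted that an antiunitary symmetry survives. We know of no rigorous result on the level spacings of either billiard.

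Doublets caused by time reversal in nearly integrable systems were discovered by Shnirelman \cite{Sh}, and the resulting peak in the spacing distribution was studied in \cite{CS}. That theory rests on KAM tori. It does not apply here, because the unfolded force is discontinuous. MacKay and Meiss \cite{MM} proposed that a broken torus still confines quantum motion if the flux through it is less than Planck's constant, and this criterion has been applied to the stadium \cite{CP}.

We prove a form of that criterion for the rotating square, and use it to establish doublets for $\omega\le E^{1/3-c}$ (Theorem \ref{t1}). A separate argument gives the limiting spacing law at fixed $\omega$ (Theorem \ref{t2}). Both theorems rule out the Poisson limit expected in \cite{JJ}. Theorem \ref{t3} concerns the wavefunctions.

\section{Classical phase space: a partial barrier}

We use the square $(0,\pi)^2$, put $D=-i\nabla$, and study the Dirichlet operator
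\[
D^2-2\omega(xD_y-yD_x)=(D-\omega A_0)^2+\omega^2U,\qquad A_0=(-y,x),\quad U=-x^2-y^2 .
\]
The energy and frequency of \cite{JJ} are $\pi^2E/2$ and $\pi^2\omega$ in these units.

On the torus $(\mathbb R/2\pi\mathbb Z)^2$ let
\[
s(x)=\operatorname{sgn}\sin x,\qquad B=2s(x)s(y),\qquad A=\nabla^\perp\Delta^{-1}B,\qquad \nabla^\perp=(-\partial_y,\partial_x),
\]
and extend $U$ evenly in each variable. The Fourier coefficients satisfy
\begin{equation}\label{mu}
|\hat B(p)|+|\widehat{\nabla U}(p)|+|p||\hat A(p)|\lesssim\mu(p):=\frac1{(1+|p_1|)(1+|p_2|)} .
\end{equation}
Thus $A$ is continuous and divergence free, and on the square $A-A_0$ is a gradient. The torus operator
\[
P=(D-\omega A)^2+\omega^2U
\]
commutes with the reflections $x\mapsto-x$ and $y\mapsto-y$. Comparing quadratic forms shows that its restriction to functions odd in both variables is the billiard, up to this change of gauge.

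Fix $0<\eta'<\eta<2/3$. For a large wave number $K$ put
\[
0\le\omega\le K^{2/3-\eta},\quad \varepsilon=\omega/K,\quad N=K^{1/3},\quad W=K^{2/3},\quad L=K^{5/6},\quad \Gamma=K^{5/3}.
\]
Note that $\varepsilon N\le K^{-\eta}$ and $\Gamma=KW=L^2$. We write $X\prec Y$ for $X\le C(\log K)^CY$, with $C$ independent of $K$ and $\omega$. The $L^r$ norm is $\|\cdot\|_r$, and $\|g\|_*=\sum_p|\hat g(p)|$.

Choose an even $m\in C_c^\infty(-1,1)$ with $0\le m\le1$ and $m=1$ on $[-\frac12,\frac12]$. The smoothing of $g$ at frequency $M$ is $g_M=m(D_x/M)m(D_y/M)g$. We use the standard fact that a smooth multiplier of order $j$, localized to $|p|\asymp M$, has norm $O(M^j)$ on $L^1$ and $L^\infty$. In particular, multipliers of order zero have norm $\prec1$ on trigonometric polynomials of degree $O(K)$.

Let $\alpha$ be a fixed unit vector with positive components and quadratic irrational slope. Then
\[
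t(p):=|\alpha\cdot p|\ge\gamma/|p|\qquad(p\ne0)
\]
for some $\gamma>0$. Constants may depend on $\alpha$.

\begin{proposition}\label{p1}
There are $k\in\mathbb R^2$ and a real trigonometric polynomial $S$, of degree at most $L$ in each variable, such that $b=\nabla S-\omega A_L$ and $h=|k+b|^2+\omega^2U_L$ satisfy
\[
|k-K\alpha|\prec\omega^2/K,\qquad \|b\|_\infty+\|\nabla b\|_1\prec\omega,\qquad \|\nabla^2b\|_1+\|\nabla h\|_1\prec K^{1-\eta}.
\]
\end{proposition}

The function $h$ is the smoothed Hamiltonian evaluated on the torus with momentum $k+\nabla S$. That torus would be invariant if $h$ were constant, and $\|\nabla h\|_1$ measures the flux through it. We treat frequencies below $N$ by a Lindstedt series, and the others explicitly.

\subsection{Low frequencies}

Write $\partial=\alpha\cdot\nabla$, and let $\partial^{-1}$ discard the mean. On any disc of radius $R$ the numbers $\alpha\cdot p$ are $\gamma/2R$-separated. Hence
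\begin{equation}\label{rus}
\sum_{0<|p|\le R}1/t(p)\lesssim R\log 2R .
\end{equation}
In a narrow cone $t(p)\le c|p|$ both components of $p$ are comparable to $|p|$, so $\mu(p)\lesssim|p|^{-2}$ there. Treating this cone and its complement separately gives
\begin{equation}\label{sums}
\mu(p)\lesssim\frac{1+t(p)}{|p|^2},\qquad \sum_{0<|p|\lesssim N}\frac{|p|\mu(p)}{t(p)}\prec1 .
\end{equation}

\begin{lemma}\label{l1}
Let $q$ be a derivative of order $j\ge1$ of $B_N$ or of a component of $\nabla U_N$. Let $Y$ be a trigonometric polynomial of degree $O(N)$. Then
\[
\|\partial^{-1}(qY)\|_*\prec
\begin{cases}N^{j-1}(\|Y\|_*+\|\partial Y\|_*),&j\ge2,\\ \|Y\|_*+\|\nabla\partial Y\|_*,&j=1.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $g(p)=|\hat q(p)|/(1+t(p))$. By \eqref{mu} and \eqref{sums}, $g(p)\lesssim|p|^{j-2}$ and $\sum g\prec N^{j-1}$. Since $t(p-p')\le t(p)+t(p')$,
\[
\|\partial^{-1}(qY)\|_*\le\|Y\|_*\sum g+\sum_{p'}|\hat Y(p')|(1+t(p'))\sum_{p\ne0,p'}\frac{g(p-p')}{t(p)} .
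\]
For $j\ge2$ the inner sum is $\prec N^{j-1}$ by \eqref{rus}. For $j=1$ it suffices to prove
\[
\sum_{p\ne0,p';\ |p|\lesssim N}\frac1{|p-p'|\,t(p)}\prec1+|p'|\min(1,t(p')).
\]
Consider a ring $R\le|p-p'|<2R$. By separation, all its points contribute $O(\log2R)$ together, except possibly the two with $\alpha\cdot p$ nearest to zero on either side. Let $p$ be one of those, and note that $\gamma/|p-p'|\le t(p)+t(p')$. If $t(p)\ge t(p')$, its contribution is at most $2/\gamma$. Otherwise $1/|p-p'|\le\min(1,2t(p')/\gamma)$, and we use $1/t(p)\le(|p'|+|p-p'|)/\gamma$. There are $O(\log K)$ dyadic rings.
\end{proof}

\begin{lemma}\label{l2}
There is a real vector field $v$ of degree $O(N)$, with mean $\bar v$, such that $\curl v=-\varepsilon B_N$ and
\[
\|v-\alpha\|_*+\|\nabla v\|_*\prec\varepsilon,\quad \|\nabla^2v\|_*\prec\varepsilon N,\quad |\bar v-\alpha|\prec\varepsilon^2,\quad \|\nabla(|v|^2+\varepsilon^2U_N)\|_*\prec K^{-2}.
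\]
\end{lemma}

\begin{proof}
We construct formal series $v=\alpha+\sum_{n\ge1}\varepsilon^nv_n$ and $u=\sum_{n\ge1}\varepsilon^nu_n$, with $v_n=c_n+\nabla S_n-\delta_{n1}A_N$ and $u_n$ of mean zero, that solve
\begin{equation}\label{formal}
|v|^2+\varepsilon^2U_N=\text{const},\qquad \alpha+\partial u(\theta)=v(\theta+u(\theta)).
\end{equation}
At order $n$ the first equation determines $\nabla S_n$. The mean of the second then determines the constant vector $c_n$, and its remaining part determines $u_n$. These coefficients have degree at most $nN$, and $c_1=0$.

Let $J(\xi_1,\xi_2)=(\xi_2,-\xi_1)$. The gradient of the first equation is $(v\cdot\nabla)v=\varepsilon B_NJv-\frac12\varepsilon^2\nabla U_N$. Applying $\partial$ to the second therefore gives
\begin{equation}\label{newton}
\partial^2u=\varepsilon B_N(\theta+u)J(\alpha+\partial u)-\tfrac12\varepsilon^2\nabla U_N(\theta+u).
\end{equation}
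In particular $v_1=\partial u_1=(\partial^{-1}B_N)J\alpha$. We claim that
\begin{equation}\label{ind}
\|\partial u_n\|_*\prec N^{n-2}\qquad(n\ge2).
\end{equation}
Assume this below order $n$. Using \eqref{sums} for $i=1$, and the degree bound for $2\le i<n$, we have
\[
\|u_i\|_*+\|\nabla\partial u_i\|_*\prec N^{i-1}.
\]
The same bound then holds for $\partial u_i$ and $\partial^2u_i$.

Each term of order $n$ on the right of \eqref{newton} has the form $qY$. Here $q$ is a derivative of order $j\ge0$ of $B_N$ or $\nabla U_N$. The function $Y$ is a product of $j$ components of the $u_i$ and at most one component of some $\partial u_i$, with indices adding up to at most $n-1$. We check that $\|\partial^{-1}(qY)\|_*\prec N^{n-2}$.

\begin{itemize}
\item If $j\ge2$, then $\|Y\|_*+\|\partial Y\|_*\prec N^{n-1-j}$, and Lemma \ref{l1} applies.
\item If $j=1$ and $Y$ has one factor, Lemma \ref{l1} applies directly. If it has two, use also $\|\nabla\partial Y\|_*\lesssim N\|\partial Y\|_*\prec N^{n-2}$.
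\item If $j=0$ and $n\ge3$, the term is $B_NJ\partial u_{n-1}$. Its norm is $\prec N^{n-3}$, and $\partial^{-1}$ costs $O(N)$.
\item If $j=0$ and $n=2$, the terms are $-\frac12\nabla U_N$, which is covered by \eqref{sums}, and $B_NJ\partial u_1=-\frac12\alpha\,\partial(\partial^{-1}B_N)^2$.
\end{itemize}
This proves \eqref{ind}.

By the second equation of \eqref{formal}, $v_n-\partial u_n$ is a sum of terms $\nabla^jv_i\,u_{i_1}\cdots u_{i_j}$ with $j\ge1$ and $i+i_1+\dots+i_j=n$. Starting from $\|\nabla v_1\|_*\prec1$, induction bounds each of them by $N^{i+j-2}N^{n-i-j}$. Hence $\|v_n\|_*\prec N^{n-2}$ for $n\ge2$.

Now truncate $v$ at a fixed order $n_0\ge2/\eta$. The first three estimates follow from $\varepsilon N\le1$. The nonconstant part of $|v|^2+\varepsilon^2U_N$ comes from $\varepsilon^{i+j}v_i\cdot v_j$ with $i+j>n_0$. Its gradient is $\prec(\varepsilon N)^{n_0}\le K^{-2}$.
\end{proof}

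\subsection{High frequencies}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $r=s_L-s_N$, and let $\tilde r$ be its primitive of mean zero. Since $s$ has bounded variation and $r$ has no frequencies below $N/2$,
\[
\|r\|_1+\|\tilde r\|_\infty\lesssim N^{-1},\quad \|\tilde r\|_1\lesssim N^{-2},\quad \|r\|_\infty+\|r'\|_1+\|s_N'\|_1\lesssim1,\quad \|s_N'\|_\infty+\|s_N''\|_1\lesssim N .
\]
Define
\begin{align*}
g&=\frac2{\alpha_1}\tilde r(x)s_N(y)+\frac2{\alpha_2}s_N(x)\tilde r(y),\\
B^c&=2r(x)r(y)-\frac{2\alpha_2}{\alpha_1}\tilde r(x)s_N'(y)-\frac{2\alpha_1}{\alpha_2}s_N'(x)\tilde r(y).
\end{align*}
Then $B_L-B_N=\partial g+B^c$. The first term accounts for the walls and the second for the corners. We have $\|B^c\|_1\lesssim N^{-2}$ and $\|B^c\|_\infty+\|\nabla B^c\|_1\lesssim1$.

The field $H=(-\alpha_2,\alpha_1)g+\nabla^\perp\Delta^{-1}B^c$ has mean zero and curl $B_L-B_N$. Only $B^c$ contributes to $\alpha\cdot H$. The preceding bounds give
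\[
\|H\|_\infty+\|\nabla^2H\|_1\prec1,\qquad \|H\|_1+\|\nabla H\|_1\prec N^{-1},\qquad \|\nabla(\alpha\cdot H)\|_1\prec N^{-2}.
\]

Put $k=K\bar v$ and $b=Kv-k-\omega H$. Then $b+\omega A_L$ has zero mean and zero curl, so it is a gradient $\nabla S$. The bounds on $k$ and $b$ follow from Lemma \ref{l2} and $\omega N\le K^{1-\eta}$. Finally
\[
h=K^2(|v|^2+\varepsilon^2U_N)-2K\omega\,\alpha\cdot H-2K\omega(v-\alpha)\cdot H+\omega^2|H|^2+\omega^2(U_L-U_N).
\]
Since $\|\nabla(U_L-U_N)\|_1\lesssim1/N$, we obtain
\[
\|\nabla h\|_1\prec1+K\omega/N^2+\omega^2/N\lesssim K^{1-\eta}.\qedhere
\]
\end{proof}

\section{Statistical properties of energy levels}

Let $E_1\le E_2\le\cdots$ be the Dirichlet levels, and let $\phi_j$ be orthonormal eigenfunctions in the gauge $A$. Put
\[
I_K=\{j:|E_j-K^2|\le\Gamma\},\qquad \delta=K^{-\eta'}.
\]
As quadratic forms, $\pm(P-D^2)\le C\varepsilon(D^2+K^2)$. By min--max, levels of size $K^2$ move by $O(\omega K)=o(\Gamma)$. Hence $|I_K|\sim\pi\Gamma/2$, and the mean spacing tends to $4/\pi$.

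\begin{theorem}\label{t1}
As $K\to\infty$, uniformly in $0\le\omega\le K^{2/3-\eta}$, all but $o(|I_K|)$ indices of $I_K$ can be arranged in disjoint pairs $\{j,j+1\}$ with
\[
E_{j+1}-E_j\le K^{-\eta'}.
\]
In particular, every limiting spacing distribution has an atom of mass at least $1/2$ at zero.
\end{theorem}

\begin{theorem}\label{t2}
For every fixed $\omega$ and every $s_0>0$,
\[
\lim_{n\to\infty}\frac1n\#\{j\le n:E_{j+1}-E_j>s_0\}=0 .
\]
\end{theorem}

For a function $a$ on $[0,\pi/2]$, let $a(D)$ be the Fourier multiplier $a(\arctan|n_2/n_1|)$. It is an observable of the direction of motion. Theorem \ref{t1} comes from the following approximate conservation law.

\begin{proposition}\label{p2}
For every real Riemann integrable $a$, uniformly in $0\le\omega\le K^{2/3-\eta}$,
\[
\sum_{j\in I_K}\ \sum_{i:\,|E_i-E_j|>\delta}|\langle\phi_i,a(D)\phi_j\rangle|^2=o(\Gamma).
\]
\end{proposition}

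\subsection{Quantum flux through the barrier}

All operators here act on the torus. Operator, trace and Hilbert--Schmidt norms are written $\|\cdot\|$, $\|\cdot\|_\tr$ and $\|\cdot\|_\HS$. Functions on $\mathbb Z^2$ are identified with Fourier multipliers. Factoring a function $g$ into two square roots gives
\begin{equation}\label{kss}
\|f_1(D)\,g\,f_2(D)\|_\tr\lesssim\|f_1\|_{\ell^2}\|g\|_1\|f_2\|_{\ell^2}.
\end{equation}

Put $z=K^2+i\Gamma$ and $w(n)=(\,\bigl||n|^2-K^2\bigr|+\Gamma)^{-1}$. For an angular sector of opening $\vartheta\ge1/K$, counting lattice points in rings of unit width gives
\begin{equation}\label{sector}
\sum_{n\in\text{sector}}w(n)^2\lesssim\vartheta/\Gamma+K^{-2}.
\end{equation}
The last term bounds the whole contribution of $|n|\notin[K/2,2K]$.

Let $P_L=(D-\omega A_L)^2+\omega^2U_L$, and let $R$ and $R_L$ be the resolvents of $P$ and $P_L$ at $z$. Let $P'$ be any of $P$, $P_L$ and $(D\pm\nabla S)^2$. We have $|n|w\lesssim1/W$ and $\|\Delta S\|_\infty\prec\omega L$, so $\|(P'-D^2)w\|=o(1)$. A Neumann series gives
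\begin{equation}\label{res}
\|(P'-z)w\|+\|w^{-1}(P'-z)^{-1}\|\lesssim1,\qquad \|w^{-1}e^{\pm iS}w\|\lesssim1 ,
\end{equation}
and likewise with $\bar z$. The last bound uses $e^{\pm iS}D^2e^{\mp iS}=(D\mp\nabla S)^2$. If $Q$ projects onto the $\phi_j$ with $j\in I_K$, then \eqref{res} implies
\begin{equation}\label{Q}
\|w^{-1}Q\|\lesssim\Gamma,\qquad \|XQ\|_\HS\lesssim\Gamma\|Xw\|_\HS\quad\text{for every bounded }X.
\end{equation}

\begin{lemma}\label{l3}
$\|R-R_L\|_\tr\lesssim K^{-\eta}/\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{res} it suffices to estimate $w(P-P_L)w$. Since $B$ and $\nabla U$ have bounded variation, $\|A-A_L\|_1+\|U-U_L\|_1\lesssim L^{-2}$. By \eqref{kss}, the scalar terms contribute $O(\omega^2L^{-2}/\Gamma)$.

For the first-order term put $g=A-A_L$, so that $g\cdot D=D\cdot g$. Split $w=\sum_{j\ge0}w_j$, with $w_0$ supported in $|n|\le2K$ and $w_j$ in $2^jK<|n|\le2^{j+1}K$. Then $\|w_j\|_{\ell^2}\lesssim2^{-j}\Gamma^{-1/2}$. Placing $D$ on the side with the smaller index gives
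\[
\|w_i\,g\cdot D\,w_j\|_\tr\lesssim2^{-\max(i,j)}KL^{-2}/\Gamma .
\]
Sum over $i$ and $j$, and use $\omega KL^{-2}\le K^{-\eta}$.
\end{proof}

Take $k,S,b,h$ from Proposition \ref{p1}. Put $\kappa=k/|k|$ and $\nu=(\kappa_2,-\kappa_1)$, and let $\Pi$ be the indicator of $\nu\cdot n>0$. With $c=\min(\alpha_1,\alpha_2)/4$, let $\mathcal B$ and $\mathcal B'$ be the discs about $k$ of radii $cK$ and $2cK$. Both lie in the open first quadrant. Write
\[
P_S=e^{-iS}P_Le^{iS}=(D+b)^2+\omega^2U_L,\qquad w'=w1_{\mathcal B'} .
\]
The next estimate adapts the easy half of Peller's trace-class criterion for Hankel operators \cite{Pe}.

\begin{lemma}\label{l4}
$\|w'[P_S,\Pi]w'\|_\tr\prec K^{-\eta}/\Gamma$.
\end{lemma}

\begin{proof}
Put $D_\parallel=\kappa\cdot D-|k|$ and $D_\perp=\nu\cdot D$. Expanding $P_S$ about $D=k$ gives
\[
[P_S,\Pi]=[h-i\operatorname{div}b,\Pi]+2[\nu\cdot b,\Pi]D_\perp+2[\kappa\cdot b,\Pi]D_\parallel .
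\]
Let $g$ have frequencies in $M/2\le|p|\le2M$, where $1\le M\lesssim L$. An entry $(n,n')$ of $[g,\Pi]$ vanishes unless $|n-n'|\le2M$ and both points lie in the strip $|\nu\cdot n|\le2M$. Put $\tau=\kappa\cdot n-|k|$. Because $M^2\lesssim\Gamma$, we have $w'\lesssim1/(K(|\tau|+W))$ in this strip. Therefore
\[
\sum_{n\in\text{strip},\ |\tau|\ge T}w'(n)^2\lesssim\frac{M}{K^2(T+W)}\qquad(T\ge0).
\]
With $T=0$, inequality \eqref{kss} yields
\[
\|w'[g,\Pi]w'\|_\tr\lesssim\frac{M\|g\|_1}{K\Gamma},\qquad \|w'[g,\Pi]D_\perp w'\|_\tr\lesssim\frac{M^2\|g\|_1}{K\Gamma}.
\]

For the term with $D_\parallel$, the columns with $|\tau|\le W+4M$ contribute at most $C(W+M)M\|g\|_1/K\Gamma$. Columns with $T<|\tau|\le2T$, where $T\ge W+4M$, meet only rows with $|\tau|\ge T/2$. They contribute $O(M\|g\|_1/K^2)=O(WM\|g\|_1/K\Gamma)$. There are $O(\log K)$ dyadic values of $T$.

Decomposing $h$ and $b$ dyadically, we conclude that
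\[
\|w'[P_S,\Pi]w'\|_\tr\prec\frac{\|\nabla h\|_1+\|\nabla^2b\|_1+W\|\nabla(\kappa\cdot b)\|_1}{K\Gamma}.
\]
The identity $2k\cdot b=h-|k|^2-|b|^2-\omega^2U_L$ gives
\[
W\|\nabla(\kappa\cdot b)\|_1\prec W(K^{1-\eta}+\omega^2)/K\lesssim K^{1-\eta}.
\]
Proposition \ref{p1} bounds the other two terms.
\end{proof}

We now join the barrier to its three mirror images.

\begin{lemma}\label{l5}
Let $a$ be the indicator of $[0,\arctan(\alpha_2/\alpha_1))$. There is a self-adjoint $F$ with $\|F\|\le1$ such that
\[
\|[R,F]\|_\tr\prec K^{-\eta}/\Gamma,\qquad \|(F-a(D))Q\|_\HS^2=o(\Gamma).
\]
\end{lemma}

\begin{proof}
Call a quantity negligible if it is $O(K^{-j})$ for every $j$. Since $\|\nabla^jS\|_\infty\lesssim_jL^j$ for $j\ge1$, the entries of $e^{\pm iS}$ are $O_j((L/|n-n'|)^j)$. Put $\Pi_S=e^{iS}\Pi e^{-iS}$. An entry $(n,n')$ of $\Pi_S-\Pi$ is then negligible unless $|n-n'|$ and $|\nu\cdot n|$ are both at most $K^{0.9}$.

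Define a block diagonal operator $F_0$ as follows. On $\mathcal B'$ it is the compression of $\Pi_S$. On the three mirror images of $\mathcal B'$ it is the mirror image of this block. On the rest of the lattice it is the indicator of
\[
\Sigma=\{n:|n|\le2K,\ \kappa_1|n_2|<\kappa_2|n_1|\}.
\]
Note that $1_\Sigma=\Pi$ on $\mathcal B'$. Let $f$ be the spectral projection of $P_L$ onto $[K^2-K^{1.9},K^2+K^{1.9}]$, and set $F=fF_0f$.

Let $\chi$ be the indicator of the annulus $\bigl||n|-K\bigr|\le cK/4$. We first show that $(1-\chi)f$ is negligible in trace norm. Let $\chi_j$ be the indicator of $\bigl||n|-K\bigr|>cK/8+3jL$. The entries of $P_L$ vanish for $|n-n'|>3L$. So if $P_L\psi=E\psi$ with $\psi$ in the range of $f$, then
\[
\chi_{j+1}\psi=-\chi_{j+1}(D^2-E)^{-1}(P_L-D^2)\chi_j\psi,\qquad \|\chi_{j+1}\psi\|_2\le C\varepsilon\|\chi_j\psi\|_2 .
\]
Iterate $\lfloor cK/24L\rfloor$ times, and use $\operatorname{rank}f=O(K^2)$.

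Now $[R_L,F]=-R_Lf[P_L,F_0]fR_L$, and $[P_L,F_0]$ has polynomially bounded norm. By \eqref{res} it suffices to estimate $w\chi[P_L,F_0]\chi w$.

A point of the annulus outside the four copies of $\mathcal B$ is at distance $\gtrsim K$ from the boundary of $\Sigma$. Near such a point, the rows of $F_0$ are those of $0$ or of the identity, up to negligible errors. The corresponding row and column of the commutator are therefore negligible. Entries between different copies of $\mathcal B$ vanish. Entries with $n,n'\in\mathcal B$ equal those of
\[
[P_L,\Pi_S]=e^{iS}[P_S,\Pi]e^{-iS}.
\]
For these entries we may insert $1_{\mathcal B'}$ on both sides of $[P_S,\Pi]$, with negligible error. The last bound of \eqref{res} lets us move $w$ past $e^{\pm iS}$. Lemma \ref{l4} now gives $\|[R_L,F]\|_\tr\prec K^{-\eta}/\Gamma$, and Lemma \ref{l3} replaces $R_L$ by $R$.

For the second assertion write
\[
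(F-a(D))Q=fF_0(f-1)Q+f(F_0-a(D))Q+(f-1)a(D)Q .
\]
By \eqref{res}, $\|(1-f)w\|\lesssim K^{-1.9}$. By \eqref{Q}, the first and third terms thus have operator norm $o(1)$, and their rank is $O(\Gamma)$. Up to negligible errors, the columns of $F_0-a(D)$ vanish except for $|n|>2K$ and in four sectors of opening $o(1)$. Hence \eqref{sector} and \eqref{Q} bound the second term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
First take $a$ and $F$ as in Lemma \ref{l5}. The operator $V=1+2i\Gamma R$ is unitary, with eigenvalue $\zeta_j=(E_j-\bar z)/(E_j-z)$ on $\phi_j$. For every integer $l\ge1$,
\[
\sum_{i,j}|\zeta_i^l-\zeta_j^l|^2|\langle\phi_i,F\phi_j\rangle|^2\le\|[V^l,F]\|_\HS^2\le2\|[V^l,F]\|_\tr\le4l\Gamma\|[R,F]\|_\tr\prec lK^{-\eta}.
\]
If $j\in I_K$ and $|E_i-E_j|>\delta$, then $|\zeta_i-\zeta_j|\gtrsim\delta/\Gamma$. Take $l_0=\lceil C\Gamma/\delta\rceil$ with $C$ large. Summing a geometric series gives
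\[
\frac1{l_0}\sum_{l=1}^{l_0}|\zeta_i^l-\zeta_j^l|^2\ge2-\frac4{l_0|\zeta_i-\zeta_j|}\ge1 .
\]
The sum in the proposition, with $F$ in place of $a(D)$, is therefore $\prec\Gamma K^{\eta'-\eta}$, which is $o(\Gamma)$. Lemma \ref{l5} lets us replace $F$ by $a(D)$.

The square root of the sum is a seminorm in $a$, vanishes on constants, and is at most $\|a(D)Q\|_\HS$. The result thus holds for step functions whose jumps have quadratic irrational tangent. For general $a$, choose such a step function $\tilde a$ with $|a-\tilde a|$ bounded by a step function whose square has integral at most $\vartheta$. By \eqref{sector} and \eqref{Q},
\[
\|(a-\tilde a)(D)Q\|_\HS^2\lesssim(\vartheta+o(1))\Gamma .
\]
Let $\vartheta\to0$.
\end{proof}

\subsection{Doublets}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $(\Theta\psi)(x,y)=\overline{\psi(y,x)}$. The diagonal reflection reverses $A$ and preserves $U$, while conjugation reverses $D$. Hence $\Theta$ commutes with $P$. It preserves the Dirichlet subspace and $\Theta^2=1$, so we may choose $\Theta\phi_j=\phi_j$.

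Let $\sigma$ be the multiplier $\operatorname{sgn}(|n_1|-|n_2|)$. Then $\Theta\sigma\Theta=-\sigma$. The matrix $\sigma_{ij}=\langle\phi_i,\sigma\phi_j\rangle$ is therefore purely imaginary and antisymmetric. Also $\|(1-\sigma^2)Q\|_\HS^2=o(\Gamma)$, by \eqref{sector} and \eqref{Q}.

Divide $I_K$ into clusters by cutting at every spacing greater than $\delta$. Pairing consecutive indices within clusters leaves one index over for each cluster of odd size. Apart from the first and last, each cluster is at distance greater than $\delta$ from all other levels.

Let $\mathcal C$ be such a cluster of odd size. An antisymmetric matrix of odd order is singular. So the span of the $\phi_j$ with $j\in\mathcal C$ contains a unit vector $\psi_{\mathcal C}$ for which $\sigma\psi_{\mathcal C}$ is orthogonal to that span. Then
\[
1=\|\sigma\psi_{\mathcal C}\|_2^2+\|(1-\sigma^2)\psi_{\mathcal C}\|_2^2\le\sum_{j\in\mathcal C,\ i\notin\mathcal C}|\sigma_{ij}|^2+\|(1-\sigma^2)\psi_{\mathcal C}\|_2^2 .
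\]
The vectors $\psi_{\mathcal C}$ are orthonormal and lie in the range of $Q$. Summing over $\mathcal C$ and applying Proposition \ref{p2}, we find that there are $o(\Gamma)$ odd clusters.
\end{proof}

\subsection{Fixed frequency}

For a fixed scalar potential on a torus, stability of most eigenvalues is known \cite{FKT}. Here the perturbation has size $\omega K$ and rough coefficients. We show that most levels nevertheless stay close to sums of two squares.

\begin{proof}[Proof of Theorem \ref{t2}]
Normalize the torus to have measure one. Choose $n$ uniformly from the lattice points with $|n|\le K$. Put $M=K^{3/4}$ and $d(n,p)=2n\cdot p+|p|^2$, and define
\[
\psi_n=e^{in\cdot(x,y)+u_n},\qquad \hat u_n(p)=\frac{2\omega\,n\cdot\hat A(p)}{d(n,p)}\quad(0<|p|\le M),
\]
with all other coefficients of $u_n$ equal to zero.

Write $p=lp_0$ with $p_0$ primitive and $l\ge1$. The integer $d/l$ is $O(K|p_0|)$, and it takes any given value with probability $O(1/K|p_0|)$. So the probability that some denominator vanishes is $O(M\log M/K)=o(1)$. Off that event,
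\[
\mathbb E\,(K/|d(n,p)|)^{9/10}\lesssim|p|^{-9/10}.
\]
Put $\|u\|_\sharp=\sum(1+|p|)^{3/2}|\hat u(p)|$, which is a Banach algebra norm. By \eqref{mu} and subadditivity of the power $9/10$,
\[
\mathbb E\|u_n\|_\sharp^{9/10}\lesssim\sum_{p\ne0}(\mu(p)|p|^{-1/2})^{9/10}\lesssim\sum_p\mu(p)^{9/8}<\infty .
\]
Fix $T$. Call $n$ good if no denominator vanishes and $\|u_n\|_\sharp\le T$. The good points have proportion at least $1-CT^{-9/10}-o(1)$.

Let $A^>$ be the part of $A$ with $|p|>M$. Direct calculation gives
\[
(P-|n|^2)\psi_n=\bigl(-2\omega\,n\cdot A^>-\nabla u_n\cdot\nabla u_n+2i\omega A\cdot\nabla u_n+\omega^2(|A|^2+U)\bigr)\psi_n .
\]
By \eqref{mu}, $K\|A^>\|_2\lesssim KM^{-3/2}=o(1)$. Hence $\|(P-|n|^2)\psi_n\|_2\le C_T$ for good $n$.

Let $G$ be the Gram matrix of the good $\psi_n$. Its entries are Fourier coefficients of $\exp(u_n+\bar u_{n'})$, so $|G_{nn'}|\le C_T(1+|n-n'|)^{-3/2}$. For fixed $n'-n$ and fixed $p\ne0$, the $p$-th coefficient of $u_n+\bar u_{n'}$ is
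\[
2\omega\hat A(p)\cdot\Bigl(\frac n{2n\cdot p+|p|^2}+\frac{n'}{-2n'\cdot p+|p|^2}\Bigr).
\]
This tends to zero when $|n\cdot p|\ge K^{0.9}$, an event of probability $1-o(1)$. The bound on $\|\cdot\|_\sharp$ controls large $p$ uniformly. Thus each fixed diagonal of $G-1$ tends to zero in mean square. Since $\sum_p(1+|p|)^{-3}$ converges, $\|G-1\|_\HS^2=o(K^2)$.

Put $\Lambda=(\log K)^{1/4}$. Let $Q'$ be the spectral projection of the torus operator onto the set of energies within $\Lambda$ of some $|n|^2\le K^2$, and let $\rho=O(K^2)$ be its rank. For good $n$ we have $\|(1-Q')\psi_n\|_2\le C_T/\Lambda$. The sum of the $\|Q'\psi_n\|_2^2$ is at most the sum of the $\rho$ largest eigenvalues of $G$. Therefore
\[
\#\{\text{good }n\}-o(K^2)\le\sum_{n\text{ good}}\|Q'\psi_n\|_2^2\le\rho+\sqrt\rho\,\|G-1\|_\HS .
\]
As $T$ is arbitrary, $\rho\ge\pi K^2-o(K^2)$. By min--max, the torus operator has only $\pi K^2+o(K^2)$ eigenvalues up to $K^2+\Lambda$. So all but $o(K^2)$ of its eigenvalues below $K^2$ lie within $\Lambda$ of a sum of two squares. This includes the Dirichlet levels.

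By Landau's theorem \cite{La}, there are $O(K^2/\sqrt{\log K})$ sums of two squares up to $K^2$. An interval of length $2\Lambda$ contains at most $1+2\Lambda/s_0$ left endpoints of spacings greater than $s_0$. Hence there are $o(K^2)$ such spacings among the $\sim\pi K^2/4$ levels below $K^2$.
\end{proof}

\section{Wavefunction statistics}

The wavefunctions computed in \cite{JJ} were read as a sign of unitary-ensemble behaviour. However, $\Theta$ makes the Hamiltonian a real symmetric matrix for every $\omega$. This is the false time-reversal violation of Robnik and Berry \cite{RB}, so the natural comparison for the levels in the chaotic regime is the orthogonal ensemble.

A random wave spreads its Fourier mass over all directions. In our range, almost every eigenfunction that belongs to an isolated doublet is instead confined to one direction and its mirror images. We keep the choice $\Theta\phi_j=\phi_j$.

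\begin{theorem}\label{t3}
Let $a(\theta)=|\theta-\pi/4|$. Uniformly in $0\le\omega\le K^{2/3-\eta}$, all but $o(|I_K|)$ indices $j\in I_K$ satisfy one of the following.
\begin{enumerate}
\item At least three levels, counting $E_j$, lie within $K^{-\eta'}$ of $E_j$.
\item There is a number $a_j$ with $\|(a(D)-a_j)\phi_j\|_2=o(1)$. That is, the sine coefficients of $\phi_j$ concentrate at the angles $\pi/4\pm a_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Markov's inequality to Proposition \ref{p2} and to $\|(1-\sigma^2)Q\|_\HS^2=o(\Gamma)$. Outside a set of $o(\Gamma)$ indices, $\|\sigma\phi_j\|_2=1-o(1)$, and both $\sigma\phi_j$ and $a(D)\phi_j$ are within $o(1)$ of the span of the $\phi_i$ with $|E_i-E_j|\le\delta$.

Suppose the first alternative fails for such an index $j$. Since $\sigma_{jj}=0$, there is exactly one other level $E_i$ within $\delta$ of $E_j$. Therefore
\[
\sigma\phi_j=\xi\phi_i+o(1),\quad |\xi|=1-o(1),\qquad a(D)\phi_j=a_j\phi_j+\xi'\phi_i+o(1).
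\]
The self-adjoint operator $\sigma a(D)$ anticommutes with $\Theta$, so $\langle\sigma\phi_j,a(D)\phi_j\rangle=0$. This forces $\xi'=o(1)$.
\end{proof}

\section{Conclusion}

At high energy, the rotating square has a Shnirelman peak of weight at least one half whenever $\lambda\gtrsim E^{1/3+\eta}$. At fixed $\omega$ the peak carries all the weight. The proofs use only that $U=U_0(x)+U_0(y)$ with $U_0$ smooth on $[0,\pi]$. They therefore cover rotation about any point of the diagonal, and also the uniform magnetic field, for which $U=0$.

The exponent $1/3$ arises where the two flux terms in Proposition \ref{p1}, $K\omega/N^2$ and $\omega^2/N$, both reach $K$. This suggests that the quantum crossover is governed by $\omega^3/E$ rather than by $\lambda$, but we have not proved that the exponent is optimal. We also do not prove Wigner statistics for faster rotation, or determine the rest of the spacing law when $\omega$ grows with $E$. Our statements are asymptotic and do not describe the finite samples of \cite{JJ}.

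\end{document}
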